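\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\wG}{\widehat{G}}

\begin{document}

\title[Full automorphism groups of plane curves]{The full automorphism groups of smooth plane curves of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H37; Secondary 14H50, 14H10}
\keywords{plane curves, automorphism groups, stratification}

\begin{abstract}
For every $d\ge5$ we determine the subgroups of $\PGL(3,\C)$ that are the full automorphism group of a smooth plane curve of degree $d$, together with the corresponding linear systems. This replaces Harui's necessary conditions by necessary and sufficient ones, and extends to all degrees the lists known for $d\le6$. As applications we find the cyclic groups that occur, and all curves with more than $d^2$ automorphisms.
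\end{abstract}

\maketitle

\section{Background and Introduction}

The automorphisms of a smooth complex plane curve of degree $d\ge4$ form a finite subgroup of $\PGL(3,\C)$. Harui \cite[Theorem 2.1]{H} sorted the groups acting on such curves into five kinds. A group fixes a point on the curve, fixes a point off the curve, comes from the Fermat curve, comes from the Klein curve, or is primitive. These are necessary conditions. They do not tell which groups of each kind act in a given degree, nor which of them are \emph{full} automorphism groups. The second question is a real one, since it can happen that every smooth curve invariant under a group has further automorphisms (see \cite{BB4}).

To our knowledge, complete lists have been obtained only for $d=4$ by Henn \cite{He}, and for $d=5$ and $d=6$ by Badr and Bars \cite{BB2,BB3}. In arbitrary degree there are partial results. Badr and Bars \cite{BB1} described the cyclic actions and the curves with an automorphism of large order. Yoshida \cite{Yo} found the degrees in which the three simple primitive groups act. Harui, Miura and Ohbuchi \cite{HMO}, and recently Badr and Harui \cite{BH}, treated curves $Z^d+f(X,Y)=0$ with a non-cyclic reduced group. We consider the general case, which is posed in \cite[Questions 1 and 2]{BB3}.

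\medskip
\noindent\textbf{Problem.} (1) For each $d$, list the groups that act on a smooth plane curve of degree $d$, with their linear systems of invariant curves.

\noindent(2) Decide which of them are full automorphism groups.

\noindent(3) Find, in every degree, the curves whose group is cyclic or large.
\medskip

Theorem \ref{thm:types} answers (1), and Theorem \ref{thm:full}, our main result, answers (2). The groups that are not full form a few infinite series and a finite set of sporadic cases, the last of which occurs in degree $92$. Problem (3) is treated in Theorems \ref{thm:cyclic} and \ref{thm:large}.

The method is to specialize an invariant linear system to one curve whose group is known; in one case this curve is reducible. The group of the general member can then be read off from the Jacobian ring of that curve, and for monomial groups the question becomes one about lattice points in a triangle. The specialization step is an instance of Luna's slice theorem \cite{L}. The use of the terms of highest exponent comes from \cite{H} and \cite{BB1}. What we call full families are called saturated in the recent classifications for cubic and quartic hypersurfaces \cite{FWZ,Z}.

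\section{Main results}

Throughout, $d\ge5$, $\zeta_n=\exp(2\pi\sqrt{-1}/n)$ and $\omega=\zeta_3$. We write $[H_1,H_2,H_3]$ for the projective transformation given by three linear forms, and put $s=[Y,X,Z]$ and $\pi=[Y,Z,X]$. A matrix $g\in\GL(2,\C)$ is identified with $[g(X,Y),Z]$. A finite diagonal group is \emph{regular} if it fixes only the three coordinate points. Otherwise it is trivial or generated by a homology.

Let $\mathcal P$ be the space of ternary forms of degree $d$. Suppose that a finite group $G\subset\PGL(3,\C)$ preserves a form $F\in\mathcal P\setminus\{0\}$ up to constants. Representing each element by a matrix that fixes $F$, we get a linear action of $G$ on $\mathcal P$. Let $V(G,F)$ be its space of fixed vectors. A pair $(G,V)$ with $V=V(G,F)$ is a \emph{type} if $V$ contains a nonsingular form. Types are considered up to conjugation. A type is \emph{full} if $G=\Aut(C)$ for some smooth member $C$ of $V$, and hence for the general one.

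The following six forms are called \emph{standard}. For each of them, $D_E$ is the group of diagonal transformations and $\Sigma_E$ the group of permutations of the coordinates that preserve the curve $E=0$.
\[
\begin{array}{l|l|l}
E & D_E & \Sigma_E\\ \hline
F_d=X^d+Y^d+Z^d & \Z_d^2 & S_3\\
K_d=XY^{d-1}+YZ^{d-1}+ZX^{d-1} & \Z_{d^2-3d+3} & \langle\pi\rangle\\
L_d=X^{d-1}Y+XY^{d-1}+Z^d & \Z_{d(d-2)} & \langle s\rangle\\
M_d=X^{d-1}Z+Y^d+Z^d & \Z_{d(d-1)} & 1\\
N_d=X^{d-1}Y+Y^{d-1}Z+Z^d & \Z_{(d-1)^2} & 1\\
R_d=X^{d-1}Z+Y^{d-1}Z+Z^d & \Z_{d-1}^2 & \langle s\rangle
\end{array}
\]
The first five are nonsingular, and $R_d=0$ is a nodal curve. For $E=F_d$ or $K_d$ and $\theta^3=1$, let $E^\theta$ be obtained by multiplying the three terms by $1,\theta,\theta^2$ in this order.

For a lattice $\Lambda\subset\Z^2$ of finite index put
\[
D(\Lambda)=\{[\alpha X,\beta Y,Z] : \alpha^i\beta^j=1\text{ for all }(i,j)\in\Lambda\}.
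\]
For $m\ge2$ and $n\ge1$ let
\begin{align*}
\Lambda^+&=\bigl\langle(\tfrac n2,\tfrac n2),(m,-m)\bigr\rangle &&(n\text{ even}),\\
\Lambda^0&=\bigl\langle(\tfrac{n+m}2,\tfrac{n-m}2),(\tfrac{n-m}2,\tfrac{n+m}2)\bigr\rangle &&(m\equiv n \bmod 2),
\end{align*}
and define three groups of order $2mn$:
\begin{gather*}
G^+(m,n)=\langle D(\Lambda^+),s\rangle,\qquad G^-(m,n)=\langle D(\Lambda^+),[\zeta_nY,X,Z]\rangle,\\
G^0(m,n)=\langle D(\Lambda^0),s\rangle .
\end{gather*}
Finally, let $B\subset\SL(2,\C)$ be one of the binary polyhedral groups $2T$, $2O$, $2I$. We identify its characters with the cube roots of unity, with $\pm1$, or with $1$, respectively. For a character $\varepsilon$ and an even $n>0$ put
\[
G(B,n,\varepsilon)=\{\lambda b : b\in B,\ \lambda\in\C^*,\ \lambda^n\varepsilon(b)=1\}\subset\GL(2,\C).
\]
This is a central extension of $A_4$, $S_4$ or $A_5$ by $\Z_n$.

\begin{thm}\label{thm:types}
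The types $(G,V)$ of degree $d\ge5$ are exactly the following.
\begin{itemize}
\item[(a-i)] $G=\langle[X,Y,\zeta_nZ]\rangle$ with $n\mid d$ or $n\mid d-1$, and $V$ consists of the forms in $X,Y,Z^n$.
\item[(a-ii)] $G$ is a regular subgroup of $D_E$ and $V=V(G,E)$. The subgroup is arbitrary if $E\ne R_d$. If $E=R_d$, then $G=\langle[\zeta_r^aX,\zeta_r^{a-1}Y,Z]\rangle$ with $r\mid d-1$ and $2\le a\le r-1$.
\item[(a-iii)] $V=V(G,Z^d)$, and $G$ is one of
\begin{itemize}
\item[$\bullet$] $G^\pm(m,n)$, where $n\mid d$ and $2m$ divides $d$ or $d-2$;
\item[$\bullet$] $G^0(m,n)$, where $n\mid d$ and one of $d/m$, $(d-2)/m$ is an integer congruent to $d/n$ modulo $2$;
\item[$\bullet$] $G^0(m,1)$, where $m$ is odd and $m\mid d-1$.
\end{itemize}
\item[(a-iv)] $V=V(G,Z^d)$ and $G=G(B,n,\varepsilon)$, where $n\mid d$ and
\begin{itemize}
\item[$\bullet$] for $2T$: $\varepsilon^{d/n}\ne1$ if and only if $d\equiv1\pmod 3$;
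\item[$\bullet$] for $2O$: $d\equiv0,2\pmod6$, and $\varepsilon^{d/n}=1$ if and only if $d\equiv0,2\pmod8$;
\item[$\bullet$] for $2I$: $d\equiv0,2,12,20\pmod{30}$.
\end{itemize}
\item[(b-i)] $G=D\rtimes\langle\pi\rangle$ and $V=V(G,E^\theta)$, where $E=F_d$ or $K_d$, $\theta^3=1$, and $D\ne1$ is a subgroup of $D_E$ normalized by $\pi$.
\item[(b-ii)] $G=D\rtimes S_3$ and $V=V(G,F_d)$, where $D\ne1$ is a subgroup of $D_{F_d}$ normalized by $S_3$.
\item[(c)] $G$ is one of the following primitive groups, each of which has exactly one type in the degrees shown:
\[
\begin{array}{ll}
A_5:\ d\equiv0,2,6\pmod{10}, & H_{36}:\ 3\mid d,\\
\PSL(2,\mathbb F_7):\ d\equiv0,4,6\pmod{14},\quad & H_{72}:\ 6\mid d,\\
A_6:\ d\equiv0,6,12\pmod{30}, & H_{216}:\ 6\mid d.
\end{array}
\]
Here $H_{216}$ is the Hessian group and $H_{36}\subset H_{72}$ are its primitive subgroups.
\end{itemize}
\end{thm}

The left column in (c) is Yoshida's theorem \cite{Yo}, which we quote. The degree conditions in (a-iv) for $n=d$ are in \cite{HMO,BH}.

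\begin{thm}\label{thm:full}
A type in Theorem \ref{thm:types} is full if and only if it is not one of the following.
\begin{itemize}
\item[(a-ii)]
\begin{itemize}
\item[$\bullet$] $E=F_d$ and, up to a permutation of the coordinates, $G=\{[\alpha X,\beta Y,Z]:\alpha^d=\beta^d=(\alpha\beta)^q=1\}$ with $q\mid d$;
\item[$\bullet$] $E=K_d$ and $G$ has index $1$ or $3$ in $D_E$;
\item[$\bullet$] $E=L_d$ and $|G|=q(d-2)$ with $q\mid d$, $q>1$;
\item[$\bullet$] $E=R_d$, $r=d-1$ and $a=d/2$.
\end{itemize}
\item[(a-iii)] $G^0(d,d)$; $G^0(d,d/3)$; $G^-(d/2,n)$; $G^-(d/2-1,n)$ with $n>2$; and $G^0(4,6)$ for $d=6$.
\item[(a-iv)]
\begin{itemize}
\item[$\bullet$] $B=2T$, $\varepsilon=1$ and $(d,n)=(6,2)$, $(6,6)$, $(8,2)$, $(8,4)$, $(8,8)$, $(14,14)$, $(20,10)$;
\item[$\bullet$] $B=2O$ and $(d,n,\varepsilon)=(6,2,-1)$, $(8,2,1)$, $(8,4,\pm1)$, $(32,16,-1)$;
\item[$\bullet$] $B=2I$ and $(d,n)=(12,2)$, $(12,4)$, $(12,6)$, $(20,2)$, $(20,10)$, $(32,16)$, $(42,14)$, $(92,46)$.
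\end{itemize}
\item[(b-i)] With $k=[D_E:D]$:
\begin{itemize}
\item[$\bullet$] $E=F_d$, and either $k\in\{1,3,4\}$, or $k=12$ and $\theta=1$;
\item[$\bullet$] $E=K_d$, $k=3$ and $\theta\ne1$.
\end{itemize}
\item[(c)] $G=H_{72}$ and $d=6$.
\end{itemize}
In particular, the groups of the remaining types are, up to conjugation, precisely the full automorphism groups of the smooth plane curves of degree $d$.
\end{thm}

\begin{rem}
(1) Each smooth curve $C$ determines one full type, with $G=\Aut(C)$. So the full types index the strata of the moduli space of smooth plane curves. Each stratum is irreducible of dimension $\dim V-z$, where $z$ is the dimension of the centralizer in $\GL(3,\C)$ of the matrices representing $G$ (see Proposition \ref{prop:slice}). We have $z=9$ for $G=1$, $z=5$ otherwise in (a-i), $z=3$ in (a-ii), $z=2$ in (a-iii) and (a-iv), and $z=1$ in (b) and (c).

(2) The list has some repetitions, for example those caused by permuting the coordinates. Theorem \ref{thm:full} applies to every entry as it is written.

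(3) Together with \cite{He}, the theorems cover all $d\ge4$. For $d=5,6$ they give the groups of \cite{BB2,BB3}. For $d=6$ they also give a one-dimensional stratum with group $G(2T,2,\omega)\simeq\SL(2,\mathbb F_3)$, which we do not find in the table of the preprint version of \cite{BB3}.
\end{rem}

Here are two consequences.

\begin{thm}\label{thm:cyclic}
Let $d\ge5$. The cyclic group of order $r$ is the full automorphism group of a smooth plane curve of degree $d$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $r$ divides $d(d-1)$ or $(d-1)^2$;
\item[(ii)] $r$ divides $d(d-2)$, and $r$ is not of the form $q(d-2)$ with an integer $q>1$;
\item[(iii)] $r$ divides $d^2-3d+3$, and $3r<d^2-3d+3$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:large}
Let $C$ be a smooth plane curve of degree $d\ge5$ with $|\Aut(C)|>d^2$. Then one of the following holds.
\begin{itemize}
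\item[(i)] In suitable coordinates $C$ is defined by $F_d$, $K_d$, $L_d$, $F_d+\lambda(XYZ)^{d/3}$ or $F_d+\lambda\bigl((XY)^{d/2}+(YZ)^{d/2}+(ZX)^{d/2}\bigr)$.
\item[(ii)] $\Aut(C)$ is conjugate to $G(B,d,\varepsilon)$, where $B=2T$ and $d=10$, or $B=2O$ and $d\in\{6,8,12,14,18,20\}$, or $B=2I$ and $d\in\{12,20,30,32,42,50\}$.
\item[(iii)] $\Aut(C)$ is $A_5$ or $\PSL(2,\mathbb F_7)$ with $d=6$, or it is $H_{216}$ or $A_6$ with $d\in\{6,12\}$.
\end{itemize}
All cases in \textup{(ii)} and \textup{(iii)} occur.
\end{thm}

Harui \cite[Theorem 2.5]{H} obtained (i) for $d\ge60$. That bound can thus be lowered to $51$, and no further.

\section{Preliminary results}

\noindent\textbf{Notation and Conventions}

We identify the monomial $X^iY^jZ^{d-i-j}$ with the point $(i,j)\in\Z^2$, and denote the set of these points by $\Delta$. If $3\mid d$, we put $c=(XYZ)^{d/3}$. A transformation is \emph{monomial} if it preserves the coordinate triangle. Every finite diagonal group $D$ equals $D(\Lambda)$ for a unique lattice $\Lambda=\Lambda(D)$, whose index is $|D|$.

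The three exponent vectors of a standard form are linearly independent, so its coefficients can be changed at will by rescaling the coordinates. Such rescaled forms are also called standard. The monomials of a standard form $E$ are denoted by $e_1,e_2,e_3$. Their differences generate $\Lambda_E=\Lambda(D_E)$. For $D\subset D_E$, the space $V(D,E)$ is spanned by $\Delta\cap(e_1+\Lambda(D))$. The monomials in this set other than $e_1,e_2,e_3$ are called \emph{free}.

We use two standard facts. A group of automorphisms that fixes a point of a smooth curve is cyclic. If a linear system has finitely many base points and at each of them some member is smooth, then its general member is smooth (Bertini).

\begin{thm}[{\cite{M}; see \cite[Theorem 3.10]{H}}]\label{thm:M}
A finite subgroup $G$ of $\PGL(3,\C)$ satisfies one of the following:
\begin{itemize}
\item[(A)] $G$ fixes a point and a line not passing through it;
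\item[(B)] $G$ fixes a triangle and no point;
\item[(C)] $G$ is conjugate to one of the six primitive groups in Theorem \ref{thm:types}\,\textup{(c)}.
\end{itemize}
\end{thm}

For a form $E$, let $H_E\subset\PGL(3,\C)$ be the stabilizer of the curve $E=0$. If $E$ is standard, let $H'_E$ be the subgroup of monomial elements, an extension of $\Sigma_E$ by $D_E$.

\begin{prop}\label{prop:stab}
If $E$ is standard, then $H_E=H'_E$, except for $E=L_6$. In that case $H_E\subset\GL(2,\C)$ is an extension of $S_4$ by the scalar group $\Z_6$.
\end{prop}

\begin{proof}
For $F_d$, $K_d$, $M_d$ and $L_d$ this is \cite[Propositions 3.3, 3.5, 3.8, 6.2]{H}, and for $N_d$ it is proved in \cite{BB1}. The stabilizer of $R_d=ZF_{d-1}$ is the stabilizer of the line $Z=0$ in the group of the Fermat curve of degree $d-1\ge4$, which is monomial by \cite[Proposition 3.3]{H}.
\end{proof}

\begin{lemma}\label{lem:vertex}
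Let $F$ be nonsingular, and let $G$ be a monomial group preserving the curve $F=0$ whose diagonal subgroup $D$ is regular. Let $E$ be the sum of the terms of $F$ in which some exponent is at least $d-1$. Then $E$ is standard after a permutation of the coordinates, $G\subset H'_E$, and $V(G,F)=V(G,E)$.
\end{lemma}

\begin{proof}
Write $x_1,x_2,x_3$ for the coordinates. For each $i$ some monomial $x_i^{d-1}x_j$ occurs in $F$, because $F$ is nonsingular. The index $j$ is unique, because $D$ is regular. Up to renumbering there are seven maps $i\mapsto j$ of a three-element set. Six of them give the standard forms, and the seventh gives the monomials $X^{d-1}Y$, $XY^{d-1}$, $XZ^{d-1}$.

In the seventh case $F$ also has a term $Y^{d-b}Z^b$, since $X\nmid F$. An element $[\alpha X,Y,\gamma Z]$ of $D$ then satisfies $\alpha^{d-2}=\gamma^{d-1}=1$ and $\alpha=\gamma^b$. Hence $\alpha=1$, and $D$ is not regular, a contradiction.

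Finally, a monomial matrix that fixes $F$ also fixes $E$.
\end{proof}

The next proposition is our main tool. Let $E$ define a smooth or nodal curve, and let $J\subset\mathcal P$ be spanned by the nine forms $x_i\,\partial E/\partial x_j$. The group $H_E$ acts on $\mathcal P$ fixing $E$, and hence on
\[
W=\mathcal P/J .
\]
For $G\subset H_E$ we define
\[
\wG=\{h\in H_E: h\text{ acts trivially on }W^G\}\supset G .
\]

\begin{prop}\label{prop:slice}
The group $H_E$ is finite. Suppose that $(G,V(G,E))$ is a type, and let $\mathcal Z$ be the centralizer in $\GL(3,\C)$ of the matrices representing $G$. Then the type is full if and only if $\wG=G$, and
\[
\dim V(G,E)=\dim W^G+\dim\mathcal Z .
\]
In particular, if $G$ and $\wG$ have the same centralizer, then $V(\wG,E)=V(G,E)$.
\end{prop}

\begin{proof}
In any coordinates, a smooth or nodal curve has a term among $X^d$, $X^{d-1}Y$, $X^{d-1}Z$, $X^{d-2}Y^2$, $X^{d-2}YZ$. For weights $r_1\ge r_2\ge r_3$ with sum zero, not all zero, each of these has weight at least $(d-3)r_1>0$. So $E$ is properly stable by the Hilbert--Mumford criterion. The action of $\PGL(3,\C)$ on properly stable curves is proper \cite[Corollary 2.5]{MFK}. In particular $H_E$ is finite, and $J\simeq\mathfrak{gl}_3$ as an $H_E$-module.

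Identify $W$ with an $H_E$-stable complement of $J$. The map
\[
\varphi:\GL(3,\C)\times W\to\mathcal P,\qquad\varphi(g,w)=(E+w)\circ g,
\]
is biholomorphic near $(1,0)$. We claim that, for small $w$, the stabilizer of the curve $E+w=0$ is the stabilizer of $w$ in $H_E$. Let $w_\nu\to0$ and $(E+w_\nu)\circ g_\nu=E+w_\nu$. By properness, a subsequence of the $g_\nu$ converges to a matrix $h$ fixing $E$. Since $\varphi(g_\nu h^{-1},w_\nu)=\varphi(1,w_\nu\circ h^{-1})$, we get $g_\nu=h$ and $w_\nu\circ h=w_\nu$ for large $\nu$. This proves the claim. So the stabilizer is $\wG$ for all small $w\in W^G$ outside finitely many proper subspaces.

Now $\varphi$ maps $\mathcal Z\times W^G$ into $V(G,E)$. Its differential at $(1,0)$ is the $G$-fixed part of $d\varphi$, and so is bijective. This gives the dimension formula. It also gives a nonempty Euclidean open subset of $V(G,E)$ whose members have group conjugate to $\wG$. The order of the automorphism group of a smooth member is upper semicontinuous in the Zariski topology, so its minimum is $|\wG|$. The last assertion follows from $W^{\wG}=W^G$.
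\end{proof}

In the rest of this section $E$ is standard, $D\subset D_E$ and $\Lambda=\Lambda(D)$.

\begin{lemma}\label{lem:gen}
Every nonzero class in $\Lambda/\Lambda_E$ is represented by $\pm(v-e_1)$ for some free monomial $v$.
\end{lemma}

\begin{proof}
Represent the class by $a(e_2-e_1)+b(e_3-e_1)$ with $0\le a,b<1$. If $a+b>1$, pass to the opposite class, which has coordinates $1-a$, $1-b$. Adding $e_1$ gives a lattice point of the triangle $e_1e_2e_3$ other than a vertex.
\end{proof}

Let $G\subset H'_E$ have diagonal subgroup $D$. A free monomial is \emph{retained} if it occurs in some form of $V(G,E)$. Let $\Lambda'\subset\Lambda$ be generated by the differences of all monomials occurring in $V(G,E)$. By Lemma \ref{lem:gen}, $\Lambda'=\Lambda$ if every free monomial is retained.

\begin{lemma}\label{lem:crit}
Assume that $D$ is regular. Then $W^G$ has a basis consisting of the $G$-orbit sums of the retained monomials, and $\wG\cap D_E=D(\Lambda')$. If $\Lambda'=\Lambda$, then every element of $\wG\cap H'_E$ preserves each $G$-orbit of retained monomials.
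\end{lemma}

\begin{proof}
As $D$ is regular, $J^D$ corresponds to the diagonal matrices in $\mathfrak{gl}_3$, and so is spanned by $e_1,e_2,e_3$. Hence the free monomials form a basis of $W^D$, which $G$ permutes up to constants. This gives the basis of $W^G$. An element of $D_E$ multiplies $v$ by the value of the character $v-e_1$. So it lies in $\wG$ exactly when it lies in $D(\Lambda')$. If $\Lambda'=\Lambda$, then $\wG\cap H'_E$ normalizes $D$. It therefore permutes the free monomials up to constants, and it fixes each orbit sum.
\end{proof}

\begin{lemma}\label{lem:three}
Let $E=F_d$ or $K_d$, let $D$ be normalized by $\pi$, and put $k=[D_E:D]$. If $k=1$, there is no free monomial. If $k=3$, then $3\mid d$ and $c$ is the only free monomial. In all other cases there is a free monomial different from $c$.
\end{lemma}

\begin{proof}
We have $3c=e_1+e_2+e_3$. So $c-e_1$ has order three modulo $\Lambda_E$ when $3\mid d$, and the last assertion follows from Lemma \ref{lem:gen}.

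Let $k=1$ or $3$. Then $\pi$ acts trivially on $\Lambda/\Lambda_E$. Hence the barycentric coordinates of a point of $e_1+\Lambda$ with respect to $e_1,e_2,e_3$ are congruent to each other modulo $\Z$, and so lie in $\frac13\Z$. For $k=3$ this shows that $c\in e_1+\Lambda$. The barycentric coordinates of the corners of $\Delta$ are nonnegative for $F_d$. For $K_d$ they are permutations of
\[
\bigl(1,\,-(d-1),\,(d-1)^2\bigr)/(d^2-3d+3),
\]
and these numbers exceed $-1/3$ for $d\ge5$. So a point of $\Delta\cap(e_1+\Lambda)$ has nonnegative coordinates, and it is $e_1$, $e_2$, $e_3$ or $c$.
\end{proof}

\section{Types and their fullness: Case (A)}

In this section and the next two we prove Theorems \ref{thm:types} and \ref{thm:full} together, following the cases of Theorem \ref{thm:M}. We denote by $F$ a nonsingular member of $V$.

\medskip\noindent\textbf{Case (A):} $G$ fixes a point and a line not passing through it.

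We may assume that $G\subset\GL(2,\C)$. If its image in $\PGL(2,\C)$ is cyclic, then $G$ is diagonalizable. Otherwise $G$ is not abelian, so the fixed point $(0:0:1)$ is not on the curve and $V=V(G,Z^d)$. There are four subcases.

\medskip\noindent\textbf{Subcase (A-1):} $G$ is diagonal and not regular.

We may assume that $G=\langle[X,Y,\zeta_nZ]\rangle$. Since $Z\nmid F$, the space $V$ consists of the forms in $X,Y,Z^n$. Smoothness at $(0:0:1)$ forces $n\mid d$ or $n\mid d-1$. We show that both cases give full types.

If $n\mid d$, take $E=F_d\in V$. The monomials with all exponents at most $d-2$ form a basis of $W$. The space $W^G$ contains $X^{d-2}Y^2$ and $X^{d-3}Y^3$, and if $n<d$ it also contains a monomial $X^iY^jZ^n$. An element of $H_E$ fixing the first is diagonal, because $d-2,2,0$ are distinct. If it also fixes the second, it equals $[X,Y,\gamma Z]$ with $\gamma^d=1$. If $n<d$, the third gives $\gamma^n=1$. Thus $\wG=G$.

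If $n\mid d-1$, we rename the coordinates so that $G=\langle[\zeta_nX,Y,Z]\rangle$, and take $E=M_d\in V$. Then $H_E=D_E$. The monomials $Y^2Z^{d-2}$, $Y^3Z^{d-3}$ and, if $n<d-1$, $X^nY^2Z^{d-2-n}$ are nonzero in $W^G$. Again $\wG=G$.

\medskip\noindent\textbf{Subcase (A-2):} $G$ is diagonal and regular.

By Lemma \ref{lem:vertex}, $G\subset D_E$ and $V=V(G,E)$ for a standard form $E$. If $E\ne R_d$, every such pair is a type, since $E$ is nonsingular.

Let $E=R_d$. As $Z\nmid F$, some $X^{d-a}Y^a$ occurs in $F$. An element $[\alpha X,\beta Y,Z]$ of $G$ satisfies $\alpha^{d-1}=\beta^{d-1}=\alpha^{d-a}\beta^a=1$. Hence $\alpha=(\alpha/\beta)^a$ and $\beta=(\alpha/\beta)^{a-1}$. So $G$ is as in (a-ii), regularity meaning that $a\not\equiv0,1\pmod r$. Conversely, for such a group $V$ contains the pencil spanned by $R_d$ and $X^{d-a}Y^a$. The second form does not vanish at the nodes of $R_d$, so the general member is smooth.

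All free monomials are retained. By Lemma \ref{lem:crit}, $\wG\cap H'_E\ne G$ if and only if some nontrivial element of $\Sigma_E$ fixes every free monomial. This cannot happen for $M_d$ and $N_d$. For $K_d$ it means that $[D_E:G]$ is $1$ or $3$, by Lemma \ref{lem:three}.

In the other three cases we may assume that the element is $s$; note that $\pi$ fixes only $c$, which is also fixed by $s$. So the condition is that all free monomials lie on the diagonal $i=j$. By Lemma \ref{lem:gen}, it implies that $\Lambda=\Lambda_E+\Z(q,q)$ for some $q\ge1$.
\begin{itemize}
\item For $F_d$ we may take $q\mid d$. All points of such a lattice satisfy $i\equiv j\pmod d$, so the condition holds.
\item For $L_d$ we may take $q\mid d$. Then $\Lambda=\langle(d-1,1),(q,q)\rangle$ has index $q(d-2)$. On $\Lambda\cap\Delta$ we have $i-j\in\{0,\pm(d-2)\}$. The points with $i-j=d-2$ are $(d-1,1)$ and, exactly when $q=1$, $(d-2,0)$. So the condition holds if and only if $q>1$.
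\item For $R_d$, the free monomial $X^{d-a}Y^a$ must be $(XY)^{d/2}$. As $(d-1,d-1)\in\Lambda$, we get $(1,1)\in\Lambda$, and $\Lambda=\{i\equiv j\bmod d-1\}$. This is the case $r=d-1$, $a=d/2$, and here the condition holds.
\end{itemize}
By Propositions \ref{prop:stab} and \ref{prop:slice}, this proves Theorem \ref{thm:full} for (a-ii), except for the fullness assertion when $E=L_6$. That is settled in Claim \ref{cl:six} below.

\medskip\noindent\textbf{Subcase (A-3):} The image of $G$ in $\PGL(2,\C)$ is dihedral of order $2m\ge4$.

We may assume that $G=\langle D,\tau\rangle$, where $D$ is diagonal of index two and $\tau=[\gamma Y,\gamma'X,Z]$. The group $D$ is regular. Let $n$ be the order of the subgroup of scalar matrices in $G\subset\GL(2,\C)$.

\begin{claim}
$G$ is conjugate to $G^+(m,n)$, $G^-(m,n)$ or $G^0(m,n)$.
\end{claim}

\begin{proof}
The lattice $\Lambda=\Lambda(D)$ is stable under $(i,j)\mapsto(j,i)$. It meets the line $i+j=0$ in $\Z(m,-m)$, and the values of $i+j$ on it form $n\Z$. Take $(i,j)\in\Lambda$ with $i+j=n$. Then $m\mid i-j$ by symmetry, and we can arrange that $i-j\in\{0,m\}$. So $\Lambda=\Lambda^+$ or $\Lambda^0$.

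Since $\tau^2\in D$, we have $(\gamma\gamma')^n=1$. A diagonal conjugation changes $(\gamma,\gamma')$ to any pair with the same product. Replacing $\tau$ by another element of $\tau D$ multiplies $\gamma\gamma'$ by an arbitrary $(n/2)$-th root of unity for $\Lambda^+$, and by an arbitrary $n$-th root of unity for $\Lambda^0$. The claim follows.
\end{proof}

The form $E$ of Lemma \ref{lem:vertex} contains $Z^d$ and is fixed by $\tau$. So it is $F_d$, $L_d$ or $R_d$ up to rescaling, and accordingly $\Lambda$ contains $(d,0)$, $(d-1,1)$ or $(d-1,0)$. Now $(i,j)\in\Lambda^+$ if and only if $n\mid i+j$ and $2m\mid i-j$. Also $(i,j)\in\Lambda^0$ if and only if $(i+j)/n$ and $(i-j)/m$ are integers of the same parity. So the first two possibilities give the first two lines of (a-iii). Conversely, under those conditions $V$ contains the nonsingular form $Z^d+\mu+\mu\circ\tau$, with $\mu=X^d$ or $X^{d-1}Y$.

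In the third case $n\mid d-1$, and also $n\mid d$ because $Z\nmid F$. Thus $G=G^0(m,1)$ with $m$ odd and $m\mid d-1$. Conversely, for this group $V$ contains $R_d$. It also contains $(XY)^{d/2}$ if $d$ is even, and $(XY)^{(d-m)/2}(X^m+Y^m)$ if $d$ is odd. The nodes of $R_d$ satisfy $(X/Y)^{d-1}=-1$. The second form does not vanish at them, because $(d-1)/m$ is even when $d$ is odd. So $V$ has a smooth member.

\begin{claim}\label{cl:minus}
We have $\Lambda'=\Lambda$, except for $G^-(d/2,n)$, and for $G^-(d/2-1,n)$ with $n>2$. In these two cases $\Lambda'\ne\Lambda$.
\end{claim}

\begin{proof}
For $G^+$ and $G^0$ all free monomials are retained. Consider $G^-(m,n)$, and put $q=n/2$, $\kappa=d/n$ and $\langle k,l\rangle=k(q,q)+l(m,-m)$. The monomials occurring in $V$ are the $\langle k,l\rangle$ with $k\le\kappa$ and $|l|m\le kq$, except for the $\langle k,0\rangle$ with $k$ odd. They include $\langle0,0\rangle$. Let $e\in\{d,d-2\}$ be divisible by $2m$.

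If $e\ge4m$, then $\langle\kappa,1\rangle$ and $\langle\kappa,2\rangle$ occur, and so does $\langle\kappa-1,1\rangle$ if $\kappa\ge2$. These generate $\Lambda$. If $2m=d-2$ and $n=2$, then $\langle\kappa,1\rangle$ and $\langle\kappa-1,1\rangle$ occur and generate $\Lambda$.

In the remaining cases $e=2m$ and $m>(\kappa-1)q$. Then only $\langle\kappa,\pm1\rangle$ and the $\langle k,0\rangle$ with $k$ even occur. They lie in the sublattice given by $k\equiv0$ (for $\kappa$ even) or $k\equiv l$ (for $\kappa$ odd) modulo $2$.
\end{proof}

By Lemma \ref{lem:crit}, the two exceptions in Claim \ref{cl:minus} are not full. In the other cases $\wG\cap D_E=D$. Then $\wG\cap H'_E=G$, unless $E=F_d$ and some element of $\wG$ permutes the coordinates cyclically. Such an element preserves the $G$-orbits of retained monomials, which have at most two elements. So only $c$ can be retained, and $\Lambda=\Lambda'$ is $\Lambda_E$ or $\Lambda_E+\Z c$. This means that $G=G^0(d,d)$ or $G^0(d,d/3)$. For these two groups $\pi\in\wG$ by Lemma \ref{lem:three}. It remains to consider the one standard form with $H_E\ne H'_E$.

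\begin{claim}\label{cl:six}
Let $E=L_6$, and let $G\subset H'_E$ be of type \textup{(a-ii)} or \textup{(a-iii)} with $\wG\cap H'_E=G$. Then $\wG=G$, unless $G=G^0(4,6)$.
\end{claim}

\begin{proof}
The candidates are $\langle[\zeta_4X,\zeta_4^{-1}Y,Z]\rangle$, $G^\pm(2,2)$, $G^0(4,2)$, $G^+(2,6)$ and $G^0(4,6)$. For the first four, $X^2Y^2Z^2\in V$. The grading of $\mathcal P$ by the powers of $Z$ is preserved by $H_E$, and $J$ is a graded subspace with no component of degree two in $Z$. So every element of $\wG$ fixes the form $X^2Y^2Z^2$ and is monomial.

The group $G^+(2,6)$ contains the kernel of $H_E\to S_4$. Its image is a four-group, which is not normal because $s$ fixes no vertex of the octahedron $XY(X^4+Y^4)=0$. Such a four-group lies in a unique subgroup of order eight, and its only other proper overgroup is $S_4$. Hence every subgroup of $H_E$ properly containing $G$ contains $H'_E$, and so $\wG=G$.

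Finally, $G^0(4,6)=H'_E$ has no free monomial. So $\wG=H_E$, and this type is not full.
\end{proof}

\noindent\textbf{Subcase (A-4):} The image of $G$ in $\PGL(2,\C)$ is $A_4$, $S_4$ or $A_5$.

We may assume that $\C^*G=\C^*B$. Then $G\supset[B,B]\ni-1$, so the scalars in $G$ form a group of even order $n$. Moreover $G$ is the kernel of a character of $\C^*B$ that equals $\lambda^n$ on scalars. Hence $G=G(B,n,\varepsilon)$ for some $\varepsilon$. As $Z\nmid F$, we have $d=kn$ for an integer $k$.

Let $U(w,\chi)$ be the space of binary forms of \emph{weight} $(w,\chi)$, that is, of degree $w$ with $f\circ b=\chi(b)f$ for all $b\in B$. Then
\[
V=\bigoplus_{j=0}^kU(jn,\varepsilon^j)\,Z^{d-jn}.
\]
No term is linear in $Z$, so a multiple root of $F(X,Y,0)$ would give a singular point. Conversely, $Z^d+f$ is nonsingular if $f$ is squarefree. So we have a type if and only if $U(d,\varepsilon^k)$ contains a squarefree form.

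By Klein \cite{K}, every semi-invariant of $B$ is a product of the three ground forms, which vanish on the short orbits, and of members of a pencil, which vanish on the other orbits. Their weights are as follows.
\[
\begin{array}{c|l|l}
B&\text{ground forms}&\text{pencil}\\ \hline
2T&(4,\omega),\ (4,\omega^2),\ (6,1)&(12,1)\\
2O&(6,-1),\ (8,1),\ (12,-1)&(24,1)\\
2I&(12,1),\ (20,1),\ (30,1)&(60,1)
\end{array}
\]
A squarefree form uses each ground form at most once, and this gives the conditions in (a-iv). The table also shows that, for even $w>0$, the space $U(w,\chi)$ is zero exactly for the following weights:
\begin{equation}\label{eq:gaps}
\begin{array}{ll}
2T:& w=2;\ \ (4,1),\ (6,\omega^{\pm1}),\ (10,1);\\
2O:& w=2,4,10;\ \ (6,1),\ (14,1),\ (22,1),\ (8,-1),\ (16,-1);\\
2I:& w=2,4,6,8,10,14,16,18,22,26,28,34,38,46,58.
\end{array}
\end{equation}

Take a nonsingular $E=Z^d+f\in V$. The point $(0:0:1)$ is an outer Galois point of this curve. A smooth plane curve of degree at least four other than the Fermat curve has at most one such point \cite[Theorem $4'$, Proposition $5'$]{Y}. Our curve is not the Fermat curve. Indeed, $G$ fixes no triangle, since projecting its vertices from $(0:0:1)$ would give an orbit of at most three points on the line $Z=0$.

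Hence $H_E$ fixes $(0:0:1)$. It then fixes a line as well, which must be $Z=0$. So $\wG\subset\GL(2,\C)$ has the same centralizer as $G$. By Proposition \ref{prop:slice}, the type is not full if and only if a finite group $G'$ with $G\subsetneq G'\subset\GL(2,\C)$ fixes every form of $V$.

\begin{claim}
Such a group $G'$ with the same image in $\PGL(2,\C)$ as $G$ exists exactly in the cases listed in Theorem \ref{thm:full} for $2O$ and $2I$, and for $2T$ with $\varepsilon=1$ and $(d,n)=(6,2)$, $(8,4)$, $(20,10)$.
\end{claim}

\begin{proof}
Such a $G'$ is obtained by adding scalars to $G$. So it exists if and only if the set $I=\{j:1\le j\le k,\ U(jn,\varepsilon^j)\ne0\}$ has greatest common divisor larger than one. As $k\in I$, this requires $k\ge2$ and $U(d-n,\varepsilon^{k-1})=0$. Thus $d=w+n$, where $(w,\chi)$ is in \eqref{eq:gaps}, $n$ is an even divisor of $w$, and $\varepsilon^{w/n}=\chi$.

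The solutions with $d\ge5$ that satisfy the conditions of (a-iv) are those in the claim and six more:
\[
(12,2,1)\text{ for }2T;\qquad(24,2,1)\text{ for }2O;\qquad(20,4),\ (32,4),\ (30,2),\ (60,2)\text{ for }2I.
\]
For these six, $I$ contains $\{3,4\}$, $\{4,9\}$, $\{3,5\}$ or $\{6,10,15\}$, so its greatest common divisor is one. For those in the claim $I=\{k\}$, except that $I=\{6,10\}$ for $2I$ with $(d,n)=(20,2)$.
\end{proof}

\begin{claim}
Such a group $G'$ with a larger image exists exactly when $B=2T$, $\varepsilon=1$ and $(d,n)=(6,2)$, $(6,6)$, $(8,2)$, $(8,4)$, $(8,8)$ or $(14,14)$.
\end{claim}

\begin{proof}
We must have $B=2T$, and the image of $G'$ is $S_4$ or $A_5$. The zero set of each nonzero form in $U(jn,\varepsilon^j)$ with $j\le k$ is stable under $G'$. A general orbit of $G'$ has at least $24$ points, so none of these spaces contains a fixed nonzero form times the whole pencil $U(12,1)$. Hence $f$ is a product of distinct ground forms, and $d\in\{6,8,10,14\}$.

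The zeros of $f$ form a union of $G'$-orbits. So the image is $S_4$ and $d\in\{6,8,14\}$. Then $\varepsilon^k=1$, which gives $\varepsilon=1$ unless $(d,n)=(6,2)$. In that case $\varepsilon\ne1$ is impossible, since $U(4,\varepsilon^2)$ would contain a quartic ground form. The case $(14,2)$ is impossible, since $U(12,1)$ occurs.

In the six remaining cases, each nonzero space with $j\ge1$ is spanned by an octahedral ground form of degree $6$ or $8$, or by their product. These forms are fixed by $G(2O,n,-1)$ if $n=2,6,14$, and by $G(2O,n,1)$ if $n=4,8$.
\end{proof}

This completes the proof in Case (A).

\section{Types and their fullness: Case (B)}

\noindent\textbf{Case (B):} $G$ fixes the coordinate triangle and no point.

Let $D$ be the diagonal subgroup. Then $G/D\simeq\Z_3$ or $S_3$. Every action of $\Z_3$ or $S_3$ on the plane lifts to a reducible linear representation, so $D\ne1$. Nor is $D$ generated by a homology, since $G$ would fix its center. Thus $D$ is regular.

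After a diagonal conjugation we have $\pi\in G$. By Lemma \ref{lem:vertex}, and after exchanging $X$ and $Y$ if necessary, $V=V(G,E^\theta)$ with $E=F_d$ or $K_d$. If $G/D\simeq S_3$, then $E=F_d$.

\medskip\noindent\textbf{Subcase (B-1):} $G/D\simeq S_3$.

Let $T$ be the diagonal torus of $\PGL(3,\C)$. In $(T/D)\rtimes S_3$, the group $G/D$ is generated by $\pi$ and an element $ts$ with $t\in T/D$. The relations of $S_3$ show that $t$ commutes with $\pi$ and that $sts=t^{-1}$. The product of the three $\pi$-conjugates of any element of $T$ is trivial, so $t^3=1$. Conjugation by $t$ therefore fixes $\pi$ and takes $ts$ to $t^3s=s$.

So we may assume that $G=D\rtimes S_3$, and then $V=V(G,F_d)$. Conversely, every such pair is a type. All free monomials are retained, so $\wG\cap D_E=D$ by Lemma \ref{lem:crit}. Hence $\wG=G$, and the type is full.

\medskip\noindent\textbf{Subcase (B-2):} $G/D\simeq\Z_3$.

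The pair is as in (b-i), and every such pair is a type because $E^\theta$ is nonsingular. Put $k=[D_E:D]$. Every free monomial other than $c$ is retained. If $c$ is free, it is retained exactly when $\theta=1$.

If $k=3$ and $\theta\ne1$, then $W^G=0$ by Lemma \ref{lem:three}, and the type is not full.

In all other cases $\Lambda'=\Lambda$. This is clear unless $c$ is free and not retained, in which case $k>3$. Then, by Lemma \ref{lem:gen}, $\Lambda'/\Lambda_E$ contains all classes outside the proper subgroup generated by $c-e_1$. These classes generate $\Lambda/\Lambda_E$.

So $\wG\cap D_E=D$. If $E=K_d$, it follows that $\wG=G$. The following claim finishes Case (B).

\begin{claim}
Let $E=F_d$, and exclude the case $k=3$, $\theta\ne1$. The type is not full if and only if $k\in\{1,4\}$, or $k\in\{3,12\}$ and $\theta=1$.
\end{claim}

\begin{proof}
We identify $\Z^2$ with $\Z[\omega]$ so that $\pi$ acts as multiplication by $\omega$. Then $\Lambda$ is an ideal containing $\Lambda_E=(d)$, and $k$ is the norm of $d/\lambda$ for a generator $\lambda$ of $\Lambda$. The ideals stable under $S_3$ are $(e)$ and $(e(1-\omega))$ with $e\in\Z$, that is,
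\[
e\Z^2\quad\text{and}\quad\{e(i,j):i\equiv j\bmod3\}.
\]
They have $k=(d/e')^2$ with $e'=e$, and $k=3(d/e')^2$ with $e'=3e$, respectively.

Suppose that $\wG\ne G$. Then $\wG/D\simeq S_3$, so $\Lambda$ is one of these ideals. By Lemma \ref{lem:crit}, each $\pi$-orbit of retained monomials is stable under $S_3$. Hence every retained monomial has two equal exponents. If $d/e'\ge3$, the monomial $X^{d-e'}Y^{e'}$ is retained and has distinct exponents. So $d/e'\le2$ and $k\in\{1,4,3,12\}$. If $k=12$, then $c$ is free, and $\wG$ acts on it through a character of $S_3$. This character is trivial on $\pi$, so $\theta=1$.

Conversely, $\Z[\omega]$ has exactly one ideal of each of the norms $1,3,4,12$, so $\Lambda$ is determined by $k$. For $k=1$ we have $W^G=0$. For $k=3,4,12$ the free monomials have, up to order, the exponents
\[
(\tfrac d3,\tfrac d3,\tfrac d3);\qquad(\tfrac d2,\tfrac d2,0);\qquad(\tfrac d3,\tfrac d3,\tfrac d3),\ (\tfrac d2,\tfrac d2,0),\ (\tfrac{2d}3,\tfrac d6,\tfrac d6),
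\]
respectively. Hence $s\in\wG$ if $\theta=1$. Finally, let $k=4$ and $d=2m$. Then $V$ is spanned by $F_d^\theta$ and $X^mY^m+\theta Y^mZ^m+\theta^2Z^mX^m$. A rescaling that multiplies $Y^m$ by $\theta$ and $Z^m$ by $\theta^2$ makes both forms symmetric. So the type is not full for any $\theta$.
\end{proof}

\section{Types and their fullness: Case (C)}

\noindent\textbf{Case (C):} $G$ is primitive.

For a type $(G,V)$ we apply Proposition \ref{prop:slice} to any nonsingular $E\in V$. The group $\wG$ is primitive and both centralizers consist of scalars. So $\wG$ fixes every form of $V$. Comparing the orders in Theorem \ref{thm:M}, we see that $\PSL(2,\mathbb F_7)$, $A_6$ and $H_{216}$ are maximal finite subgroups. Their types are therefore full.

\medskip\noindent\textbf{Subcase (C-1):} $G$ is simple.

Since $G$ is perfect, all invariant curves of degree $d$ belong to one space $V$. By \cite{Yo}, it has a smooth member exactly in the degrees listed in (c). The group $A_5$ preserves a conic $Q=0$, and $Q^{d/2}\in V$. So $\wG$ acts faithfully on this conic. As $A_5$ is a maximal finite subgroup of $\PGL(2,\C)$, we get $\wG=G$.

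\medskip\noindent\textbf{Subcase (C-2):} $G$ is $H_{36}$, $H_{72}$ or $H_{216}$.

Put $\delta=[X,\omega Y,\omega^2Z]$, $u=X^3+Y^3+Z^3$, $v=XYZ$ and
\[
\Psi=u^2-12(X^3Y^3+Y^3Z^3+Z^3X^3).
\]
We recall the following facts (see \cite[Section 4]{AD} and \cite[Remarks 2.2, 2.4]{H}). The group $H_{216}$ preserves the smooth sextic $\Psi=0$ and the Hesse pencil $\langle u,v\rangle$. It acts on the pencil as $A_4$, with kernel $\langle\pi,\delta,s\rangle$. The groups $H_{72}$ and $H_{36}$ are the inverse images of subgroups of order $4$ and $2$. The commutator subgroup of $H_{36}$ is $\langle\pi,\delta\rangle$. At the nine points $u=v=0$, every cubic of the pencil is smooth and $\Psi\ne0$.

\begin{claim}
$F$ is a polynomial in $u,v,\Psi$. In particular $3\mid d$.
\end{claim}

\begin{proof}
The commutator subgroup of the inverse image of $H_{36}$ in $\SL(3,\C)$ contains the matrices $\pi$ and $\delta$ up to cube roots of unity. It also contains their commutator, which is a scalar of order three. So these two matrices fix $F$. The matrix $s$ also fixes $F$, for otherwise $X-Y$ would divide $F$. The invariants of these three matrices are the polynomials in $XYZ$ and the symmetric functions of $X^3,Y^3,Z^3$. They form the ring $\C[u,v,\Psi]$.
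\end{proof}

Represent the elements of $H_{216}$ by matrices that fix $\Psi$. These act on $\langle u,v\rangle$ through a group $\Gamma\subset\GL(2,\C)$ with scalars $\pm1$ and image $A_4$. The element $[X,\omega Y,\omega Z]$ gives the reflection $(u,v)\mapsto(u,\omega^2v)$. Hence $\Gamma=G(2T,2,\varepsilon)$ with $\varepsilon\ne1$. The groups $H_{72}$ and $H_{36}$ correspond to the quaternion subgroup $Q_8$ and to a subgroup $\Z_4$ of it.

By the table of ground forms, $\Gamma$ fixes the sextic ground form $f_6(u,v)$ and one quartic ground form $f_4(u,v)$. The other quartic $f_4'$ is fixed by $Q_8$ but not by $\Gamma$. The reflection shows that $f_4$ is the quartic divisible by $u$. So the plane curve $f_4=0$ is a union of four transforms of the Fermat cubic, and it is smooth outside $u=v=0$.

Let $d=3e$ and write $F=\sum_j\phi_{e-2j}(u,v)\Psi^j$, with $\phi_i$ of degree $i$. Nonsingularity at the points $u=v=0$ forces $\phi_0\ne0$ if $e$ is even, and $\phi_1\ne0$ if $e$ is odd. In the first case $V=V(G,\Psi^{e/2})$. In the second case $\phi_1$ is an eigenvector, and $Q_8$ has none, so $G=H_{36}$. The two eigenvectors $a,b$ of $\Z_4$ are exchanged by $H_{72}$, which normalizes $H_{36}$. Hence we may assume that $V=V(G,a\Psi^{(e-1)/2})$. This proves the necessity and the uniqueness in (c).

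\begin{claim}
These spaces contain nonsingular forms.
\end{claim}

\begin{proof}
For $d=6k$ it suffices to treat $H_{216}$. If $k=1$, take $\Psi$. If $k\ge2$, then $V$ contains $\Psi^k$ and some $f_4^if_6^j$. So the base locus is a finite subset of $\Psi=0$. At a point of $\Psi=0$ with $f_4\ne0$, whichever of $f_4^{k/2}$ and $\Psi f_4^{(k-1)/2}$ is defined is nonzero or smooth. At a point of $\Psi=0$ with $f_4=0$ we have $f_6\ne0$, and the same holds for one of $f_6^{k/3}$, $\Psi f_6^{(k-1)/3}$ and $f_4f_6^{(k-2)/3}$. Bertini's theorem applies.

Let $e\ge3$ be odd. A generator of $\Z_4$ multiplies $a^ib^j\Psi^l$ by $\zeta_4^{i-j}$. So, besides $a\Psi^{(e-1)/2}$, the space $V$ contains $x^e$ and $y^{e-2}\Psi$. Here $(x,y)=(a,b)$ if $e\equiv1$, and $(x,y)=(b,a)$ if $e\equiv3\pmod4$. The base points lie in the finite sets $x=y=0$ and $x=\Psi=0$. The member $a\Psi^{(e-1)/2}$ is smooth on the first set, and $y^{e-2}\Psi$ is smooth on the second.
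\end{proof}

In each case $V$ contains a form whose only component of degree six is $\Psi$. So $\wG$ preserves $\Psi=0$, and $\wG\subset H_{216}$ by maximality.

Let $G=H_{72}$. If $d=6$, then $V=\C\Psi$ and the type is not full. If $d\ge12$, then $f_4'\Psi^{d/6-2}\in V$ is not fixed by $H_{216}$, and the type is full.

Let $G=H_{36}$. If $\wG\ne G$, then $\wG\supset H_{72}$. This is impossible for odd $d$, since $H_{72}$ has no type in such a degree. It is impossible for even $d$, since $ab\Psi^{d/6-1}\in V$ is not fixed by $Q_8$.

Theorems \ref{thm:types} and \ref{thm:full} are now proved.

\section{Cyclic groups and groups of large order}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
A cyclic group is diagonalizable, so its type is (a-i) or (a-ii). The cyclic groups in (a-i), and those in (a-ii) with $E=F_d$ or $R_d$, have order dividing $d$ or $d-1$. For $E=M_d$ and $N_d$ the group $D_E$ is cyclic and all its subgroups give full types. This accounts for (i). For $E=L_d$ and $K_d$ the group $D_E$ is also cyclic, and removing the exceptions of Theorem \ref{thm:full} leaves (ii) and (iii).
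\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We go through the full types with $|G|>d^2$. Diagonal groups have order at most $d^2$, and so do the groups $G^\pm(m,n)$. For $G^0(m,n)$ we need $m,n>d/2$, so $n=d$ and $m\in\{d,d-2\}$. The type with $m=d$ is not full, and $m=d-2$ gives $L_d$.

In (b-i) the order is $3|D_E|/k$. It exceeds $d^2$ only for $k=1$, since $k=2$ does not occur, and the only such full type is that of $K_d$. In (b-ii) the order is $6d^2/k$, so $k\in\{1,3,4\}$. These values give the three remaining forms in (i).

In (a-iv) the inequality reads $d\cdot(d/n)<h$, where $h=12$, $24$ or $60$. For $n=d$, the full types satisfying it are those in (ii). For $n<d$ it leaves $(d,n)=(6,2)$, $(8,4)$ for $2O$, and $(12,4)$, $(12,6)$, $(20,10)$ for $2I$. None of these is full. Finally, comparing the orders of the primitive groups with their degrees gives (iii). The cases in (ii) and (iii) occur because their types are full.
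\end{proof}

\begin{thebibliography}{HMO}

\bibitem[AD]{AD} M. Artebani and I. Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign. Math. \textbf{55} (2009), 235--273.

\bibitem[BB1]{BB1} E. Badr and F. Bars, \emph{Non-singular plane curves with an element of ``large'' order in its automorphism group}, Internat. J. Algebra Comput. \textbf{26} (2016); arXiv:1510.06192.

\bibitem[BB2]{BB2} E. Badr and F. Bars, \emph{Automorphism groups of nonsingular plane curves of degree 5}, Comm. Algebra \textbf{44} (2016); arXiv:1510.06190.

\bibitem[BB3]{BB3} E. Badr and F. Bars, \emph{The stratification by automorphism groups of smooth plane sextic curves}, Ann. Mat. Pura Appl. (2025); arXiv:2208.12749.

\bibitem[BB4]{BB4} E. Badr and F. Bars, \emph{On fake ES-irreducible components of certain strata of smooth plane sextics}, arXiv:2208.08904.

\bibitem[BH]{BH} E. Badr and T. Harui, \emph{Smooth plane curves with a unique outer Galois point and their automorphism groups}, arXiv:2603.26180.

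\bibitem[FWZ]{FWZ} J. Fu, S. Wang and Z. Zheng, \emph{Classification of automorphism groups of smooth cubic threefolds and fourfolds}, arXiv:2609.20403.

\bibitem[H]{H} T. Harui, \emph{Automorphism groups of smooth plane curves}, Kodai Math. J. \textbf{42} (2019); arXiv:1306.5842. Numbers refer to the version dated June 7, 2014.

\bibitem[HMO]{HMO} T. Harui, K. Miura and A. Ohbuchi, \emph{Automorphism group of plane curve computed by Galois points, II}, arXiv:1709.05025.

\bibitem[He]{He} P. Henn, \emph{Die Automorphismengruppen der algebraischen Funktionenk\"orper vom Geschlecht 3}, Dissertation, Heidelberg, 1976.

\bibitem[K]{K} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder}, Teubner, Leipzig, 1884.

\bibitem[L]{L} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[M]{M} H. H. Mitchell, \emph{Determination of the ordinary and modular ternary linear groups}, Trans. Amer. Math. Soc. \textbf{12} (1911), 207--242.

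\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Yo]{Yo} Y. Yoshida, \emph{Projective plane curves whose automorphism groups are simple and primitive}, Kodai Math. J. \textbf{44} (2021); arXiv:2008.13427.

\bibitem[Y]{Y} H. Yoshihara, \emph{Function field theory of plane curves by dual curves}, J. Algebra \textbf{239} (2001), 340--355.

\bibitem[Z]{Z} Z. Zhu, \emph{Automorphism groups of smooth quartic threefolds}, arXiv:2610.39627.

\end{thebibliography}

\end{document}
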